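\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\T}{\mathbf T}
\newcommand{\TA}{\mathrm T_A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{\mathbf{Av}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Gaussian Operators, Counting Roots, and an Elementary Proof\\ of the Kurlberg--Rudnick Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

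\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a hyperbolic automorphism of the two dimensional torus, quantized at Planck constant $\hbar=1/p$ with $p$ an odd prime. The \emph{Kurlberg--Rudnick rate conjecture}, now a theorem of Gurevich and Hadani, says that the expectation of a smooth observable $f$ in a Hecke state differs from the mean of $f$ by at most $C_f/\sqrt p$. The earlier proofs rest on Deligne's theory of weights or on the Riemann hypothesis for curves. We give a short proof that uses neither. Apart from linear algebra and elementary facts about finite fields, it needs the value of the square of a quadratic Gauss sum and the fact that a non-zero polynomial has no more roots than its degree. The proof covers split and inert primes and keeps the constant $2$.
\end{abstract}

\section*{Introduction}

\subsection*{Hannay--Berry model}
The model of Hannay and Berry \cite{HB} attaches to the symplectic torus $(\T,\omega)$ and to $\hbar=1/p$ a Hilbert space $\Hs$ of dimension $p$. A function $f$ on $\T$ becomes an operator $\pi(f)$, and a hyperbolic matrix $A\in\SL_2(\Z)$ becomes a unitary operator $\rho(A)$. One asks whether the eigenstates of $\rho(A)$ reflect the ergodicity of $A$.

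\subsection*{Hecke quantum unique ergodicity}
Kurlberg and Rudnick \cite{KR1} considered the \emph{Hecke states}. These are the joint unit eigenvectors $\varphi$ of the centralizer $\TA$ of $A$ in $\SL_2(\Fp)$. They showed that $\langle\varphi|\pi(f)\varphi\rangle$ tends to $\int_\T f\omega$ at the rate $p^{-1/4}$, and the following improvement was conjectured \cite{R}.

\medskip\noindent\textbf{Rate Conjecture.} Every Hecke state $\varphi$ satisfies
\[
\Big|\langle\varphi|\pi(f)\varphi\rangle-\int_\T f\omega\Big|\le\frac{C_f}{\sqrt p}.
\]

When $A$ is diagonalizable modulo $p$, the Hecke states are explicit and Weil's bound for exponential sums applies \cite{DGI,KR2}. Gurevich and Hadani \cite{G,GH1} settled the general case using Deligne's Weil representation sheaf and the theory of weights.

The simplest earlier route known to us is that of Kelmer \cite{Ke} and Kurlberg, Rosenzweig and Rudnick \cite{KRR}. An explicit formula for $\rho$, together with the multiplicities of the Hecke characters, turns the matrix coefficient into an exponential sum over $\TA$. The estimate for this sum is then derived from Weil's Riemann hypothesis for curves. The cancellation itself thus still comes from a theorem of algebraic geometry.

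\subsection*{Elementary approach}
Our proof has three parts.
\begin{enumerate}
\item The Hecke average of a Fourier mode is a sum of Heisenberg operators over a conic. Fourier inversion expresses it through \emph{Gaussian operators}. Completing a square shows that these form a representation of $\TA$, and this diagonalizes the average. We need no Hecke basis, no multiplicity formula, and no property of $\rho$ beyond the Egorov identity.
\item The eigenvalues are, up to sign, sums of the two inverse roots of a quadratic polynomial. To bound these roots one may pass to extension fields, and any constant depending on $p$ is harmless there. In particular the inert case needs no separate treatment.
\item Over an extension field, a one-sided point count suffices. We get it from one linear dependence among explicit polynomials in one variable. No curve, Riemann--Roch theorem or higher derivative appears.
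\end{enumerate}

\subsection*{Side remarks}
\textbf{Remark 1: Origin of the tools.} The Gaussian operators are the known Weyl expansions of the Weil representation; see \cite{Ke,KRR,GH2}, and \cite{H} for the real case. Their multiplicativity on $\TA$ is recorded in \cite{Ro}, where it is deduced from the Hecke multiplicities. The $L$-function argument, and the passage from an upper bound to a two-sided bound, are classical \cite{W,Sc,Bo}. The Counting Lemma (Lemma~\ref{count}) is an instance of Stepanov's method \cite{St,Sc}. We use Bombieri's idea \cite{Bo} of working over a field of order $r^2$ and taking $r$-th powers, with an explicit list of polynomials in place of his Riemann--Roch spaces.

\medskip\noindent\textbf{Remark 2: What is claimed.} The rate theorem and the bound for the exponential sum are not new. Our contribution is the short argument that proves both from first principles. None of the results just cited is assumed.

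\subsection*{Results}
\begin{enumerate}
\item \textbf{Rate conjecture.} Theorem~\ref{main} is the main theorem of \cite{G} (Theorem 2.1.1 there). It is proved for all odd primes, all unit vectors and all smooth observables, with an explicit constant.
\item \textbf{The constant 2.} Theorem~\ref{sharp} bounds the norm of the Hecke sum of a Fourier mode by $2\sqrt p$. This includes the degenerate Hecke eigenspace at split primes. It also gives the trace form of the result \cite[Theorem 2.2.2]{G}.
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{model} recalls the model. Section~\ref{conj} states the theorem and reduces it to the Gaussian Lemma and the Counting Lemma. Section~\ref{proofs} proves these two lemmas.

\section{The Hannay--Berry Model}\label{model}

\subsection{Classical torus}
Identify the character lattice $\Lambda^*$ of $\T$ with $\Z^2$, and let $\omega((a,b),(a',b'))=ab'-a'b$ on it. A smooth function has a Fourier series $f=\sum_{\xi\in\Lambda^*}a_\xi\,\xi$ with rapidly decreasing coefficients, and $\int_\T f\omega=a_0$. Throughout, $A\in\SL_2(\Z)$ is a fixed hyperbolic matrix acting on $\Lambda^*$. Put
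\[
D=\Tr(A)^2-4,\qquad Q(\xi)=\omega(\xi,A\xi).
\]
The eigenvalues of $A$ are irrational, so $DQ(\xi)$ is a non-zero integer for every $\xi\neq0$.

\subsection{Quantization of the torus}
Let $p$ be an odd prime, $V=\Lambda^*/p\Lambda^*$, and $\psi$ a non-trivial additive character of $\Fp$. On $\Hs=\ell^2(\Fp)$ define unitary operators
\[
[\pi(a,b)\varphi](x)=\psi(ab+2bx)\,\varphi(x+a),\qquad (a,b)\in V.
\]
They satisfy
\begin{equation}\label{heis}
\pi(u)\pi(v)=\psi(\omega(u,v))\,\pi(u+v),\qquad \pi(v)^*=\pi(-v),\qquad \Tr\pi(v)=p\,\delta_{v,0}.
\end{equation}
In particular they form a basis of $\mathrm{End}(\Hs)$. (Our $\psi(x)$ is the $\psi(-x/2)$ of \cite{G}.) The function $f$ is quantized by $\pi(f)=\sum_\xi a_\xi\pi(\xi)$. The symmetries are quantized by the Weil representation $\rho$, a unitary representation of $\SL_2(\Fp)$ on $\Hs$ satisfying the \emph{Egorov identity}
\begin{equation}\label{egorov}
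\rho(B)\pi(v)\rho(B)^{-1}=\pi(Bv).
\end{equation}

\section{The Kurlberg--Rudnick Conjecture}\label{conj}

\subsection{Hecke quantum unique ergodicity}
Let $\TA$ be the centralizer of $A$ in $\SL_2(\Fp)$. For an operator $X$ on $\Hs$ write
\[
\Av(X)=\frac1{|\TA|}\sum_{B\in\TA}\rho(B)X\rho(B)^{-1}.
\]

\begin{theorem}[Hecke Quantum Unique Ergodicity]\label{main}
For every $f\in C^\infty(\T)$, every odd prime $p$ and every unit vector $\varphi\in\Hs$,
\[
\Big|\langle\varphi|\Av(\pi(f))\varphi\rangle-\int_\T f\omega\Big|\le\frac{C_f}{\sqrt p},
\qquad
C_f=\sum_{\xi\ne0}|a_\xi|\max\big(3,\,|DQ(\xi)|^{1/2}\big)<\infty .
\]
\end{theorem}

For a Hecke state the average can be dropped, and this is the Rate Conjecture. We deduce Theorem~\ref{main} from a statement about one Fourier mode.

\begin{theorem}[Single mode]\label{sharp}
Let $\xi\in\Lambda^*$ and let $p$ be an odd prime not dividing $DQ(\xi)$. Then $|\TA|=p\pm1$, and:
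\begin{enumerate}
\item[\rm(a)] The operator $M=\sum_{B\in\TA}\pi(B\xi)$ has norm $\|M\|\le2\sqrt p$.
\item[\rm(b)] Every character $\chi$ of $\TA$ satisfies
$\big|\sum_{B\in\TA}\chi(B)\Tr(\rho(B)\pi(\xi))\big|\le2\sqrt p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis says that, modulo $p$, the eigenvalues of $A$ are distinct and $\xi$ is neither zero nor an eigenvector. It is implicit in \cite[Theorem 2.2.2]{G}. Some such hypothesis is needed: for $\xi\in p\Lambda^*$ the sum in (b) is $|\TA|$ times a multiplicity. Theorem~\ref{main} has no exceptions.
\end{remark}

\subsection{Preparation stage}

\step{1} \emph{Theorem~\ref{sharp} implies Theorem~\ref{main}.}
Let $\xi\ne0$. If $p\nmid DQ(\xi)$, then \eqref{egorov} and part (a) give
\[
\|\Av(\pi(\xi))\|\le\frac{2\sqrt p}{p-1}\le\frac3{\sqrt p}.
\]
Otherwise $p\le|DQ(\xi)|$, and $\|\Av(\pi(\xi))\|\le1\le|DQ(\xi)|^{1/2}/\sqrt p$. Now sum over the Fourier series of $f$.

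\medskip
From here on $p\nmid DQ(\xi)$, we work modulo $p$, and $c=Q(\xi)\in\Fp^\times$.

\step{2} \emph{The Hecke torus.}
The matrix $A-A^{-1}$ has trace $0$ and square $D$. Let $\Theta$ be its inverse, and choose $\theta\in\mathbb F_{p^2}$ with $\theta^2=D^{-1}=\Theta^2$. With $\sigma$ the Legendre character, put
\[
\eps=\sigma(D),\qquad m=p-\eps,\qquad z(x)=\frac{x-\theta}{x+\theta},\qquad R=\Fp\smallsetminus\{\pm\theta\}.
\]
Then $\theta^p=\eps\theta$ and $|R|=m-1$. Let $\mu_m\subset\mathbb F_{p^2}^\times$ be the group of $m$-th roots of unity.

Since $A$ is not scalar, the matrices commuting with it form the algebra $K=\{a+b\Theta: a,b\in\Fp\}$, and $\det(a+b\Theta)=(a+b\theta)(a-b\theta)$. The homomorphism $a+b\Theta\mapsto a+b\theta$ is therefore injective on $\TA$. It maps $\TA$ into $\mu_m$, because there $(a+b\theta)^p=a+\eps b\theta=(a+b\theta)^\eps$. For $t\in R$, the element
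\[
B_t=(t-\Theta)(t+\Theta)^{-1}\in\TA
\]
maps to $z(t)$, and these $m-1$ values are distinct and different from $1$. Hence
\begin{equation}\label{torus}
\TA=\{I\}\cup\{B_t:t\in R\}\simeq\mu_m .
\end{equation}
We identify the characters of the two groups. For $s,t\in\Fp$ with $s+t\neq0$ put $s*t=(st+\theta^2)/(s+t)$, so that
\begin{equation}\label{law}
s*t\pm\theta=\frac{(s\pm\theta)(t\pm\theta)}{s+t}.
\end{equation}
For $s,t\in R$ we get $B_sB_t=B_{s*t}$ if $s+t\ne0$, while $B_{-t}B_t=I$.

\step{3} \emph{The conic.}
For $Z\in K$ we have $Q(Zv)=\det(Z)Q(v)$. As $c\ne0$, the vectors $\xi,A\xi$ form a basis of $V$, so $Z\mapsto Z\xi$ is a bijection $K\to V$. It maps $\TA$ onto the conic $Q=c$. Thus
\begin{equation}\label{conic}
M=\sum_{Q(v)=c}\pi(v).
\end{equation}
The same bijection evaluates a Gauss sum. Recall that $\mathfrak g=\sum_a\psi(a^2)$ has $\mathfrak g^2=\sigma(-1)p$. For $s\in\Fp^\times$,
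\begin{equation}\label{gauss}
\sum_{v\in V}\psi(sQ(v))=\sum_{a,b\in\Fp}\psi\big(sc(a^2-D^{-1}b^2)\big)=\sigma(-D)\,\mathfrak g^2=\eps p .
\end{equation}

\subsection{The Gaussian operators}
For every $t\in\Fp$ define
\[
U_t=\frac\eps p\sum_{v\in V}\psi(tQ(v))\,\pi(v).
\]
Then $U_t^*=U_{-t}$, and Fourier inversion in \eqref{conic} gives
\begin{equation}\label{inversion}
M=\eps\sum_{t\in\Fp}\psi(-ct)\,U_t .
\end{equation}

\begin{lemma}[Gaussian Lemma]\label{gaussian}
For $s,t\in\Fp$ and $v\in V$:
\begin{enumerate}
\item[\rm(i)] $U_sU_t=U_{s*t}$ if $s+t\neq0$;
\item[\rm(ii)] $U_{-t}U_t=\sum_{w\in\ker(t-\Theta)}\pi(w)$, which equals $I$ if $t\in R$;
\item[\rm(iii)] $U_t\pi(v)=\pi(B_tv)U_t$ if $t\in R$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{pfgauss}. By (i) and (ii), the formulas $U(I)=I$ and $U(B_t)=U_t$ define a unitary representation $U$ of $\TA$. Let $\Hs=\bigoplus_\chi\Hs_\chi$ be its orthogonal decomposition into eigenspaces.

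\subsection{Arithmetic statement}

\begin{lemma}[Cancellation Lemma]\label{cancel}
For every $c\in\Fp^\times$ and every character $\chi$ of $\mu_m$, the sum
\[
S(c,\chi)=\sum_{t\in R}\psi(ct)\,\chi(z(t))
\]
satisfies $|S(c,\chi)|\le2\sqrt p$.
\end{lemma}

We first show how this finishes the proof.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(a) If $\eps=-1$, then $R=\Fp$. By \eqref{inversion}, $M$ acts on $\Hs_\chi$ as the scalar $-S(-c,\chi)$, and we are done.

If $\eps=1$, then \eqref{inversion} has two further terms, which involve $E=U_\theta$ and $E^*=U_{-\theta}$. By \eqref{law} and Lemma~\ref{gaussian},
\[
E^2=E,\qquad \|E\|^2=\|E^*E\|\le p,\qquad U(B)E=EU(B)=E\quad(B\in\TA).
\]
So $E$ and $E^*$ preserve $\Hs_1$ and vanish on every other $\Hs_\chi$. For $\chi\neq1$, the operator $M$ thus acts on $\Hs_\chi$ as the scalar $S(-c,\chi)$. On $\Hs_1$, since $\sum_{t\in\Fp}\psi(-ct)=0$,
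\[
M=\sum_{t\in\Fp}\psi(-ct)(U_t-I)=\psi(-c\theta)(E-I)+\psi(c\theta)(E-I)^*.
\]
It remains to see that $\|I-E\|\le\sqrt p$. This is a standard property of idempotents (cf.\ \cite{Sz}), proved as follows. Write a vector as $x+y$ with $Ex=x$ and $Ey=0$; we need $\|y\|\le\sqrt p\,\|x+y\|$. This is clear if $x$ or $y$ is zero. Otherwise the vector $\frac{\|y\|}{\|x\|}x+\frac{\|x\|}{\|y\|}y$ has the same norm as $x+y$, and its image under $E$ has norm $\|y\|$.

(b) By Lemma~\ref{gaussian}(iii) and \eqref{egorov}, the operator $U(B)^{-1}\rho(B)$ commutes with every $\pi(v)$. It is therefore a scalar $\nu(B)$, and $\nu$ is a character of $\TA$. By \eqref{heis}, $\Tr\pi(\xi)=0$ and $\Tr(U_t\pi(\xi))=\eps\psi(ct)$. Hence the sum in (b) equals $\eps S(c,\chi\nu)$.
\end{proof}

\subsection{Proof of the Cancellation Lemma}
The square root comes from the following upper bound, which is proved in Section~\ref{pfcount}.

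\begin{lemma}[Counting Lemma]\label{count}
Let $m\ge2$, let $r>1$ be a power of $p$ with $m\mid r-1$, and put $q=r^2$. Let $F\in\Fb[Y]$ have degree $d$ and a simple root at $0$. For any $a\in\Fb^\times$ and $b\in\Fb$, the system
\[
y^q=y+b,\qquad F(y)^{(q-1)/m}=a
\]
has at most $q/m+2dr$ solutions $y\in\Fb$.
\end{lemma}

\step{1} \emph{A quadratic $L$-function.}
For a monic $h\in\Fp[X]$ let $s(h)\in\Fp$ be the sum of its roots, and put
\[
\lambda(h)=\psi(c\,s(h))\;\chi\!\left(\frac{h(\theta)}{h(-\theta)}\right),
\]
with $\lambda(h)=0$ if $h(\theta)h(-\theta)=0$. The quotient lies in $\mu_m$ because its $p$-th power equals its $\eps$-th power. Clearly $\lambda$ is completely multiplicative, and $\sum_t\lambda(X-t)=S(c,\chi)$.

For $d\ge3$, adding $X^{d-3}(X^2-\theta^2)$ permutes the monic polynomials of degree $d$ and multiplies $\lambda$ by $\psi(-c)\neq1$. So $\lambda$ sums to zero in each degree $d\geq3$. Consequently there are $\alpha_1,\alpha_2\in\C$ with
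\[
\prod_{P}\big(1-\lambda(P)u^{\deg P}\big)^{-1}=\sum_h\lambda(h)u^{\deg h}=(1-\alpha_1u)(1-\alpha_2u),
\]
where $P$ runs over the monic irreducible polynomials. In particular $S(c,\chi)=-\alpha_1-\alpha_2$.

For $q=p^\ell$ and $x\in\Fq$ let $h_x=\prod_{i=0}^{\ell-1}(X-x^{p^i})$. This is $P^{\ell/\deg P}$, where $P$ is the minimal polynomial of $x$. Taking logarithmic derivatives above therefore gives
\begin{equation}\label{power}
-(\alpha_1^\ell+\alpha_2^\ell)=\sum_{\deg P\mid\ell}(\deg P)\,\lambda(P)^{\ell/\deg P}=\sum_{x\in\Fq}\lambda(h_x).
\end{equation}

\step{2} \emph{Passing to an extension.}
Take $\ell$ divisible by $4$ and put $r=p^{\ell/2}$. Then $\theta\in\Fq$ and $m\mid p^2-1\mid r-1$. We have $s(h_x)=\tr x$, the trace from $\Fq$ to $\Fp$. For $x\ne\pm\theta$ we have $z(x^p)=z(x)^{\eps p}$, and since $\eps p-1=\eps m$,
\[
\frac{h_x(\theta)}{h_x(-\theta)}=\prod_{i=0}^{\ell-1}z(x)^{(\eps p)^i}=z(x)^{\eps(q-1)/m}.
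\]
For $(a,b)\in\mu_m\times\Fp$ let $N(a,b)$ be the number of $x\in\Fq\smallsetminus\{\pm\theta\}$ with $z(x)^{(q-1)/m}=a$ and $\tr x=b$. Then \eqref{power} reads
\begin{equation}\label{fibres}
-(\alpha_1^\ell+\alpha_2^\ell)=\sum_{a,b}N(a,b)\,\chi(a)^\eps\psi(cb).
\end{equation}

\step{3} \emph{Counting.}
The polynomial $F=(Y^p-Y)(Y^p-Y+2\theta)^{m-1}$ has degree $pm$ and a simple root at $0$. Each $x$ counted by $N(a,b)$ gives $p$ distinct solutions $y\in\Fb$ of $y^p-y=x-\theta$. For these, $F(y)=z(x)(x+\theta)^m$, and
\[
y^q-y=\sum_{i=0}^{\ell-1}(y^p-y)^{p^i}=b-\tr\theta,\qquad F(y)^{(q-1)/m}=a .
\]
Since $y$ determines $x$, Lemma~\ref{count} gives
\[
N(a,b)\le N_0:=\frac q{pm}+2mr .
\]
As $\sum_b\psi(cb)=0$, we may replace $N(a,b)$ by $N(a,b)-N_0$ in \eqref{fibres}. The $pm$ numbers $N(a,b)$ add up to $q-2$, so
\begin{equation}\label{growth}
|\alpha_1^\ell+\alpha_2^\ell|\le\sum_{a,b}\big(N_0-N(a,b)\big)=2pm^2\,p^{\ell/2}+2 .
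\end{equation}

\step{4} \emph{Removing the constant.}
By \eqref{growth}, the series
\[
\sum_{k\ge0}(\alpha_1^{4k}+\alpha_2^{4k})u^k=\frac1{1-\alpha_1^4u}+\frac1{1-\alpha_2^4u}
\]
converges for $|u|<p^{-2}$. The right side therefore has no pole in this disc. Its two terms cannot cancel each other's poles, so $|\alpha_1|,|\alpha_2|\le\sqrt p$. Thus $|S(c,\chi)|\le2\sqrt p$. \qed

\section{Proofs}\label{proofs}

\subsection{Proof of the Gaussian Lemma}\label{pfgauss}
The polar form of $Q$ is the non-degenerate symmetric form
\[
\beta(u,v)=Q(u+v)-Q(u)-Q(v)=\omega\big(u,(A-A^{-1})v\big).
\]
Hence $\omega(u,v)=\beta(u,\Theta v)$. By \eqref{heis}, the coefficient of $\pi(w)$ in $U_sU_t$ is
\[
\frac1{p^2}\sum_{u\in V}\psi\big(sQ(u)+tQ(w-u)+\omega(u,w)\big)
=\frac{\psi(tQ(w))}{p^2}\sum_{u\in V}\psi\big((s+t)Q(u)-\beta(u,w')\big),
\]
where $w'=(t-\Theta)w$. Note that $Q(w')=(t^2-\theta^2)Q(w)$.

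(i) If $s+t\ne0$, the last exponent equals $(s+t)Q\big(u-\frac{w'}{s+t}\big)-\frac{Q(w')}{s+t}$. By \eqref{gauss} the coefficient is
\[
\frac\eps p\,\psi\Big(\Big(t-\frac{t^2-\theta^2}{s+t}\Big)Q(w)\Big)=\frac\eps p\,\psi\big((s*t)Q(w)\big).
\]

(ii) If $s+t=0$, the sum over $u$ vanishes unless $w'=0$. In that case $Aw$ is a multiple of $w$, since $A\in K$. So $Q(w)=0$ and the coefficient is $1$.

(iii) The coefficients of $\pi(w)$ in $U_t\pi(v)$ and in $\pi(v')U_t$ are, respectively,
\[
\frac\eps p\,\psi\big(tQ(w)+tQ(v)-\beta(w,(t-\Theta)v)\big),\qquad
\frac\eps p\,\psi\big(tQ(w)+tQ(v')-\beta(w,(t+\Theta)v')\big).
\]
They agree for $v'=B_tv$. \qed

\subsection{Proof of the Counting Lemma}\label{pfcount}
Write $r=mn+1$ and $g=F^n$. Since $(q-1)/m=n(r+1)$, every solution $y$ satisfies $g(y)\neq0$ and $g(y)^r=a/g(y)$. Let the indices range over
\[
0\le i<n,\qquad 0\le j<n+d,\qquad 0\le k<m .
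\]

\step{1} \emph{A linear dependence.}
Consider the $(r-1)(n+d)$ polynomials
\[
P_{ijk}=a^k\,Y^{ri}(Y+b)^j\,g^{m-1-k}.
\]
Each has degree less than $\Delta=r(n-1)+(n+d)+(m-1)nd$. As $m\geq2$,
\[
(r-1)(n+d)-\Delta=(r-2n)+d(n-1)>0 .
\]
So they are linearly dependent. Every element of $\Fb$ is an $r$-th power, so we can write a dependence as $\sum\gamma_{ijk}^{\,r}P_{ijk}=0$, with the $\gamma_{ijk}$ not all zero. Put
\[
H=\sum\gamma_{ijk}\,Y^{i+rj}g^k .
\]

\step{2} \emph{Every solution is a root of $H$.}
For a solution $y$,
\[
H(y)^r=\sum\gamma_{ijk}^{\,r}\,y^{ri}(y+b)^j\Big(\frac a{g(y)}\Big)^k=g(y)^{1-m}\sum\gamma_{ijk}^{\,r}P_{ijk}(y)=0 .
\]

\step{3} \emph{$H$ is not zero.}
The polynomial $Y^{i+rj}g^k$ vanishes at $0$ to order exactly $i+nk+rj$. These orders are distinct, because $i<n$ and $i+nk<r$. Hence $H\neq0$, and the number of solutions is at most
\[
\deg H\le(n-1)+r(n+d-1)+(m-1)nd<rn+2dr<\frac qm+2dr .
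\]
This proves Lemma~\ref{count}, and with it Theorems~\ref{sharp} and~\ref{main}. \qed

\end{document}
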